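\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Small sets which are not tube null]{Small sets which are not tube null: a short proof by trimming cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Shmerkin and Suomala that $\R^d$ contains purely unrectifiable sets of Hausdorff and box dimension $d-1$ which are not tube null, and of its refinement for gauge functions. The idea is to trim a thin collar from every cube of a Cantor construction. An arbitrary net of lines then controls all lines, with no error term and no exceptional directions. The same proof allows more gauge functions, and lowers the dimension threshold for convex tubes from $5/3$ to $3/2$.
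\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Non-tube null sets of small dimension}

Let $d\ge2$. The $w$-neighbourhood $T$ of a line in $\R^d$ is called a \emph{tube} of width $w(T)=w$. A set is \emph{tube null} if it has countable covers by tubes $T_j$ for which $\sum_j w(T_j)^{d-1}$ is arbitrarily small.

Carbery, Soria and Vargas \cite{CSV} proved that tube null subsets of the unit ball are sets of divergence in the localisation problem for spherical Fourier means. They asked how small the Hausdorff dimension of a non-tube null set can be, and placed the infimum between $d-1$ and $d-1/2$. Shmerkin and Suomala \cite[Theorems 1.1 and 1.2]{SS} answered the question with the following two theorems. Our purpose is to give a simpler proof of both.

\begin{theorem}\label{thm:dim}
There is a compact, purely unrectifiable set $A\subset\R^d$ which is not tube null and whose Hausdorff and box dimensions equal $d-1$.
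\end{theorem}

We prove pure unrectifiability in every dimension: $\HH^j(A\cap f([0,1]^j))=0$ for all $j\ge1$ and all Lipschitz maps $f\colon[0,1]^j\to\R^d$.

A \emph{gauge function} is a continuous non-decreasing $h\colon(0,\infty)\to(0,\infty)$ with $h(0^+)=0$. We write $\HH^h$ for the associated Hausdorff measure.

\begin{theorem}\label{thm:gauge}
Suppose that the gauge function $h$ satisfies $h(2t)\le2^dh(t)$ and
\begin{equation}\label{eq:h}
\int_0^1\sqrt{t^{1-d}\,|\log t|\,h(t)}\,\frac{dt}{t}<\infty.
\end{equation}
Then some compact set $A\subset\R^d$ has the following properties.
\begin{enumerate}
\item For every $n\ge0$, at most $C_d\lceil1/h(2^{-n})\rceil$ balls of radius $2^{-n}$ are needed to cover $A$.
\item $0<\HH^h(A)<\infty$.
\item $\sup_T\HH^h(A\cap T)/w(T)^{d-1}<\infty$, the supremum being over all tubes. Hence no $B\subset A$ with $\HH^h(B)>0$ is tube null.
\end{enumerate}
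\end{theorem}

The ceiling in (1) does not appear in \cite{SS}. It matters only for the finitely many $n$ with $h(2^{-n})>1$, where it keeps the bound from falling below one.

\subsection{The method and earlier work}

We keep the outline of \cite{SS}, which draws on work of Peres and Rams \cite{PR}. At each scale one retains either all the children of each cube or one random child, and bounds the normalised length of the linear sections by a union bound over finitely many lines.

The awkward step is to pass from finitely many lines to all lines, because the length of a section of a cube jumps when the line crosses a face parallel to it. In \cite[Lemma 3.3]{SS} this is handled by auxiliary families of lines near each dyadic hyperplane, with the details omitted for $d>2$. Chen \cite[Lemma 3.1]{Chen} splits each section into an interior part and a boundary part, and estimates the latter under a lower bound on angles. A general theory of such intersections is developed in \cite{SS2}.

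We instead delete the boundary part from the set, by trimming each cube slightly. A section of the trimmed set is then no longer than the section of the untrimmed set by any nearby line, in the manner of one-sided bracketing for empirical processes. What remains of the probability is one Chernoff-type exponential moment, which was used for random Cantor sets in \cite[Lemma 4.1]{Chen}, following \cite{CKLS}. It gives a linear recursion, and we fix one good choice at each scale.

The proof therefore needs no case analysis of directions, no sorting of cubes by section length, no Borel--Cantelli argument, and no weak limits or projected densities. Pure unrectifiability comes, as in \cite{SS}, from consecutive steps without branching, but a count of cubes replaces the density theorem. The whole proof is in Sections \ref{sec:construction}--\ref{sec:proofs} and quotes none of these papers.

\subsection{Further results}

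The simplification gives two improvements which, to our knowledge, are new. They are proved in Section \ref{sec:general} and play no part in the proofs of the theorems above.

Call the $w$-neighbourhood of the graph of a convex function $[0,1]\to\R$ a \emph{convex tube} of width $w$. The next result is \cite[Theorem 1.4]{SS} with $5/3$ replaced by $3/2$, a value which its authors expected to be attainable.

\begin{theorem}\label{thm:convex}
For $3/2<\beta<2$ there is a compact set $A\subset\R^2$ with $0<\HH^\beta(A)<\infty$ such that $\sup_T\HH^\beta(A\cap T)/w(T)<\infty$, the supremum being over all convex tubes. In particular, $A$ cannot be covered by convex tubes of arbitrarily small total width.
\end{theorem}

\begin{theorem}\label{thm:log}
In Theorem \ref{thm:gauge}, condition \eqref{eq:h} may be weakened to
\begin{equation}\label{eq:blocks}
\sum_{k\ge0}\Big(2^k\sum_{2^k\le n<2^{k+1}}2^{(d-1)n}h(2^{-n})\Big)^{1/2}<\infty.
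\end{equation}
\end{theorem}

If $h(t)=t^{d-1}|\log t|^{-\alpha}$ near $0$, then \eqref{eq:h} requires $\alpha>3$, whereas \eqref{eq:blocks} requires $\alpha>2$. We do not treat the results of \cite{SS} on algebraic curves.

\section{Notation and construction}\label{sec:construction}

Constants in $O(\cdot)$ and $\Theta(\cdot)$ may depend on $d$ and on any subscripts shown. Lebesgue measure is denoted by $|\cdot|$.

The \emph{children} of a closed cube of side $r$ are the $2^d$ disjoint \emph{open} cubes of side $r/2$ obtained by bisecting its edges. For $0<\eta<r/4$, the \emph{$\eta$-core} of a child is the concentric closed cube of side $r/2-2\eta$. Every point at distance less than $\eta$ from the core belongs to the child. For $n\ge0$ put
\[
r_n=2^{-n-1}\Big(1+\frac1{n+1}\Big),\qquad \eta_n=\frac{2^{-n-3}}{(n+1)(n+2)}.
\]
Then $r_0=1$, $r_{n+1}=r_n/2-2\eta_n$ and $2^{-n-1}<r_n\le2^{-n}$. Thus all the trimming together costs only a factor of $2$ in side length.

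Let $(P_n)$ be a sequence with $P_0=1$ and $P_{n+1}/P_n\in\{1,2^d\}$, and set
\[
\eps_n=2^{(d-1)n}/P_n.
\]
Starting from $A_0=[0,1]^d$, we build sets $A_n$, each a union of $P_n$ disjoint closed cubes of side $r_n$, called the cubes of \emph{generation} $n$.
\begin{itemize}
\item If $P_{n+1}=2^dP_n$, keep all children of each cube of generation $n$. We call this a \emph{full step}.
\item If $P_{n+1}=P_n$, keep one child of each. We call this a \emph{thinning step}. The choices will be made in Section \ref{sec:key}.
\end{itemize}
Let $U_{n+1}$ be the union of the kept children, and let $A_{n+1}$ be the union of their $\eta_n$-cores. Then $A_{n+1}\subset U_{n+1}\subset A_n$. Put $A=\bigcap_nA_n$.

The compact set $A$ is naturally a product of finite sets. The product of the uniform measures is a probability measure $\mu$ on $A$ which gives mass $1/P_n$ to each cube of generation $n$. By comparing volumes,
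\begin{equation}\label{eq:packing}
\text{a set of diameter at most $R2^{-n}$ meets $O_R(1)$ cubes of generation $n$.}
\end{equation}

\section{Proof of the key estimate}\label{sec:key}

\begin{theorem}\label{thm:key}
If $\sum_n\sqrt{n\eps_n}<\infty$, then the children can be chosen so that, for some $K<\infty$, every tube $T$ meets at most $Kw(T)^{d-1}P_n$ cubes of generation $n$ whenever $2^{-n}\le w(T)$.
\end{theorem}

For a line $\ell$ and a Borel set $E$, write
\[
Y_n^\ell(E)=2^{dn}P_n^{-1}\,\HH^1(E\cap\ell),\qquad M_n=\sup_\ell Y_n^\ell(A_n),\qquad b_n=2^d\sqrt d\,\eps_n.
\]
We shall keep $M_n$ bounded. The first lemma deals with a single line, and the second reduces all lines to exponentially many.

\begin{lemma}\label{lem:moment}
Fix $A_n$. If step $n$ is a thinning step, choose the kept children uniformly and independently. Then, for either type of step, every line $\ell$ and $0<\lambda\le1/b_n$,
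\[
\E\exp\big(\lambda Y_{n+1}^\ell(U_{n+1})\big)\le\exp\big(\lambda(1+\lambda b_n)Y_n^\ell(A_n)\big).
\]
\end{lemma}

\begin{proof}
For each cube $Q$ of generation $n$, let $X_Q=Y_{n+1}^\ell(U_{n+1}\cap Q)$. These variables are independent, and $0\le X_Q\le b_n$ because $\HH^1(Q\cap\ell)\le\sqrt d\,2^{-n}$. The children are disjoint subsets of $Q$, each kept with probability $2^{-d}P_{n+1}/P_n$, so $\E X_Q\le Y_n^\ell(Q)$. Since $e^u\le1+u+u^2$ for $0\le u\le1$,
\[
\E e^{\lambda X_Q}\le1+\lambda(1+\lambda b_n)\E X_Q\le\exp\big(\lambda(1+\lambda b_n)Y_n^\ell(Q)\big).
\]
Take the product over $Q$.
\end{proof}

\begin{lemma}\label{lem:net}
There is $C=C(d)$ such that for each $n\ge1$ there is a family $\LL_n$ of at most $e^{Cn}$ lines which satisfies, whichever children are kept,
\[
M_{n+1}\le\max_{\ell\in\LL_n}Y_{n+1}^\ell(U_{n+1}).
\]
\end{lemma}

\begin{proof}
Let $\delta=\eta_n/(2d)$. Let $\LL_n$ consist of the lines $a'+\R v'$, where $a'$ and $v'$ run over $\delta$-nets of $[0,1]^d$ and of the unit sphere. This takes $O(\delta^{-2d})\le e^{Cn}$ lines.

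A line meeting $A_{n+1}$ has the form $a+\R v$ with $a\in[0,1]^d$ and $|v|=1$. Pick net points $a',v'$ within $\delta$ of $a,v$. If $a+tv\in A_{n+1}$, then $|t|\le\sqrt d$, so $a'+tv'$ is within $(1+\sqrt d)\delta<\eta_n$ of $a+tv$. Hence
\[
\{t:a+tv\in A_{n+1}\}\subset\{t:a'+tv'\in U_{n+1}\}.
\]
The Lebesgue measures of these sets are the lengths of the two sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The numbers $\theta_n=\sqrt{nb_n}$ are summable. Take $n_0\ge1$ such that $\theta_n\le1$ for $n\ge n_0$, and construct $A_1,\dots,A_{n_0}$ arbitrarily. Given $A_n$ with $n\ge n_0$, choose the children at random and let $\lambda=\theta_n/b_n$. The two lemmas give
\[
\E e^{\lambda M_{n+1}}\le\sum_{\ell\in\LL_n}\E\exp\big(\lambda Y_{n+1}^\ell(U_{n+1})\big)\le\exp\big(Cn+\lambda(1+\theta_n)M_n\big).
\]
Since $n/\lambda=\theta_n$, one of the finitely many choices satisfies $M_{n+1}\le(1+\theta_n)M_n+C\theta_n$, that is,
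\[
M_{n+1}+C\le(1+\theta_n)(M_n+C).
\]
Fix such a choice and continue. As $\prod_n(1+\theta_n)<\infty$, the sequence $(M_n)$ is bounded.

Now suppose that a tube of width $w\ge2^{-n}$ meets $N$ cubes of generation $n$. They lie in the coaxial tube $T'$ of width $(1+\sqrt d)w$. Slicing $T'$ into lines parallel to its axis, we get
\[
Nr_n^d\le|A_n\cap T'|\le O(w^{d-1})\,2^{-dn}P_nM_n.
\]
Since $r_n>2^{-n-1}$, it follows that
\begin{equation}\label{eq:count}
N\le O(M_n)\,w^{d-1}P_n. \qedhere
\end{equation}
\end{proof}

\section{Proofs of Theorems \ref{thm:dim} and \ref{thm:gauge}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Replacing $h$ by $\min\{h,1\}$ preserves the hypotheses and $\HH^h$, and $1/\min\{h,1\}\le\lceil1/h\rceil$. So we may assume that $h\le1$. Let $P_n$ be the largest power of $2^d$ not exceeding $h(1)/h(2^{-n})$. Then $P_0=1$, $P_{n+1}/P_n\in\{1,2^d\}$, and
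\begin{equation}\label{eq:Ph}
2^{-d}h(1)\le P_n\,h(2^{-n})\le1.
\end{equation}
For $n\ge2$ and $2^{-n}\le t\le2^{1-n}$ we have $n\eps_n=O_h\big(t^{1-d}|\log t|\,h(t)\big)$. Thus \eqref{eq:h} implies $\sum_n\sqrt{n\eps_n}<\infty$, and we take the set $A$ given by Theorem \ref{thm:key}. Claim (1) follows from \eqref{eq:Ph}.

Let $T$ be a tube of width $w$. For large $n$, the set $A\cap T$ is covered by at most $Kw^{d-1}P_n$ cubes of diameter at most $\sqrt d\,2^{-n}$, and $h(\sqrt d\,2^{-n})=O(1/P_n)$. Letting $n\to\infty$ gives $\HH^h(A\cap T)=O(Kw^{d-1})$. If $B\subset A$ is covered by tubes $T_j$, then $\HH^h(B)\le O(K)\sum_jw(T_j)^{d-1}$. This proves (3). It also shows that $\HH^h(A)<\infty$, since $A$ lies in a single tube.

Finally, if $2^{-n-1}<\diam E\le2^{-n}$, then \eqref{eq:packing} and \eqref{eq:Ph} give $\mu(E)=O(1/P_n)=O_h(h(\diam E))$. Points have $\mu$-measure zero, as $P_n\to\infty$. Summing over an arbitrary fine cover of $A$ yields $1=\mu(A)\le O_h(\HH^h(A))$, which completes the proof of (2).
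\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Arrange the steps in consecutive blocks $k=1,2,\dots$, where block $k$ consists of $(d-1)k+1$ full steps followed by $k$ thinning steps. A full step halves $\eps_n$, and a thinning step multiplies it by $2^{d-1}$, so each block halves it. Hence throughout block $k$,
\[
2^{-dk}\le\eps_n\le2^{1-k}\qquad\text{and}\qquad n+1=\Theta(k^2).
\]
It follows that $\sum_n\sqrt{n\eps_n}=O\big(\sum_kk^22^{-k/2}\big)<\infty$. Let $A$ be given by Theorem \ref{thm:key}.

Every tube satisfies $\mu(T)\le Kw(T)^{d-1}$, so $A$ is not tube null. A set of diameter $r>0$ lies in a tube of width $2r$, so the same bound gives $\HH^{d-1}(A)>0$. On the other hand, $P_n=2^{(d-1)n+O(\sqrt n)}$, so the upper box dimension of $A$ is at most $d-1$. Both dimensions therefore equal $d-1$.

Let $\Gamma=f([0,1]^j)$ with $f$ Lipschitz. Cutting $[0,1]^j$ into $2^{jn}$ equal cubes and using \eqref{eq:packing}, we see that $\Gamma$ meets $O_f(2^{jn})$ cubes of generation $n$. Let $n$ be the generation at which the thinning steps of block $k$ begin. Each of these cubes then contains just one cube of generation $n+k$. So $A\cap\Gamma$ is covered by $O_f(2^{jn})$ cubes of side at most $2^{-n-k}$, and the $j$th powers of their diameters sum to $O_f(2^{-jk})$. Letting $k\to\infty$ gives $\HH^j(A\cap\Gamma)=0$.
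\end{proof}

\section{Generalizations}\label{sec:general}

For convex tubes we use one outside result, due to Bronshtein \cite{Br}: for $0<\eta<1$, the convex $1$-Lipschitz functions $[0,1]\to[-2,2]$ have an $\eta$-net of cardinality $\exp(O(\eta^{-1/2}))$ in the uniform norm.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\mathcal G$ consist of the curves $\gamma(t)=(t,g(t))$ and $\gamma(t)=(g(t),t)$, where $g\colon\R\to\R$ is $1$-Lipschitz and either convex or concave. The graph of a convex function on $[0,1]$ is covered by five such curves. Indeed, remove its two endpoints, cut it where the slope passes $-1$ and $1$, view the steep arcs as graphs over the vertical axis, and extend each arc by supporting lines. It therefore suffices to treat neighbourhoods of curves in $\mathcal G$.

Choose $P_n$ as in Section \ref{sec:proofs} for $d=2$ and $h(t)=t^\beta$, so that $b_n=\Theta(2^{(1-\beta)n})$. Define
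\[
Y_n^\gamma(E)=4^nP_n^{-1}\,|\gamma^{-1}(E)|,\qquad M_n=\sup_{\gamma\in\mathcal G}Y_n^\gamma(A_n).
\]
A square $Q$ of generation $n$ has $|\gamma^{-1}(Q)|\le2^{-n}$, so Lemma \ref{lem:moment} holds for $\gamma$ with the same proof.

If $\gamma$ meets the unit square, then $|g|\le2$ on $[0,1]$. Put $H_n=n2^{n/2}$, so that $\eta_n^{-1/2}=O(H_n)$. By Bronshtein's theorem there is a family $\LL_n\subset\mathcal G$ of at most $e^{CH_n}$ curves such that each such $\gamma$ has some $\gamma'\in\LL_n$ with $\sup_{[0,1]}|\gamma-\gamma'|<\eta_n$. Then $\gamma^{-1}(A_{n+1})\subset(\gamma')^{-1}(U_{n+1})$, which gives the inequality of Lemma \ref{lem:net}.

Now run the proof of Theorem \ref{thm:key} with $\theta_n=\sqrt{H_nb_n}$ and $\lambda=\theta_n/b_n$, so that $H_n/\lambda=\theta_n$. The $\theta_n$ are summable because $\beta>3/2$, and hence $(M_n)$ can be kept bounded. The $w$-neighbourhood of the graph of $g$ is covered by the graphs of $g+s$ with $|s|<2w$, and these belong to $\mathcal G$. Slicing along them gives \eqref{eq:count} for neighbourhoods of curves in $\mathcal G$. The proof of Theorem \ref{thm:gauge} then applies without change.
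\end{proof}

For the last theorem we iterate the exponential moment, as in \cite[Lemma 4.2]{Chen}, and take a union bound only when the generation has doubled.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Take $P_n$ as in \eqref{eq:Ph}. For $m=2^k$, put
\[
b=\sum_{m\le n<2m}b_n,\qquad\theta=\sqrt{mb},\qquad\lambda=\theta/b.
\]
By \eqref{eq:blocks}, the numbers $\theta=\theta(k)$ are summable. Make the first choices arbitrarily, so that we may assume $\theta\le1/3$. Given $A_m$, make all the choices up to generation $2m$ at random, and set
\[
\lambda_n=\lambda\exp\Big(2\lambda\sum_{n\le i<2m}b_i\Big)\le\lambda e^{2\theta}\le2\lambda\qquad(m\le n\le2m).
\]
For $m\le n<2m$ we have $\lambda_{n+1}b_n\le1$ and $\lambda_{n+1}(1+\lambda_{n+1}b_n)\le\lambda_n$. Apply Lemma \ref{lem:moment} conditionally on $A_n$, with parameter $\lambda_{n+1}$, for $n=2m-1,\dots,m$. Since $A_n\subset U_n$, this gives
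\[
\E\exp\big(\lambda Y_{2m}^\ell(U_{2m})\big)\le\exp\big(\lambda e^{2\theta}M_m\big)
\]
for every line $\ell$. Sum over $\ell\in\LL_{2m-1}$ and use Lemma \ref{lem:net}. As $m/\lambda=\theta$, some outcome satisfies $M_{2m}\le e^{2\theta}M_m+2C\theta$, and hence
\[
M_{2m}+C\le e^{2\theta}(M_m+C).
\]
Fixing such an outcome for each $k$ keeps $M_{2^k}$ bounded. By \eqref{eq:count}, the conclusion of Theorem \ref{thm:key} holds for the generations $n=2^k$. This suffices, because the proof of Theorem \ref{thm:gauge} uses it only along a sequence $n\to\infty$.
\end{proof}

\end{document}
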